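\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\newcommand\uu{\underline{u}}
\newcommand\step[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title[Entire solutions localized in the past]{Limit states, terraces and delays for entire solutions of reaction-diffusion equations localized in the past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the positive bounded entire solutions of $u_t=\Delta u+f(u)$ in $\R^N$ that are localized in the past, assuming only that $f$ is of class $C^1$ and $f(0)=0>f'(0)$. Each of them emanates from a single ground state and converges to a single steady state, surrounded by a terrace of expanding fronts. The outermost front is always located at $ct-\frac{N-1}{c}\ln t+\tau+o(1)$. This removes the sign condition from a theorem of Hamel and Ninomiya and proves their conjecture on the limit profile. For $f$ of class $C^2$, an inner front obeys the logarithmic law if and only if it is slower than the front ahead of it and the state it invades is nondegenerate. An example shows that the delay can be a power of $t$.
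\end{abstract}
\maketitle

\section{Introduction and the main results}\label{s1}

We study the positive bounded solutions of
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\qquad t\in\R,\ x\in\R^N,
\end{equation}
where $N\ge1$ and $f\in C^1([0,+\infty))$ satisfies
\begin{equation}\label{hf}
f(0)=0,\qquad f'(0)<0.
\end{equation}
These solutions exist for all times and are called entire. We suppose that they are localized in the past:
\begin{equation}\label{loc}
\lim_{|x|\to+\infty}\ \sup_{t\le0}u(t,x)=0.
\end{equation}
Hamel and Ninomiya \cite{HN} described them under an additional sign condition on $F(s)=\int_0^sf$. Our aim is to describe them for every $f$ satisfying \eqref{hf}, and to locate their fronts.

\subsection{Ground states and terraces}
Let $\mathcal E$ be the set of ground states, that is, of positive steady states tending to $0$ at infinity. Each $\phi\in\mathcal E$ is radially decreasing about some point \cite{LN}, and $f(\max\phi)>0$. Let $(m_\phi,M_\phi)$, with $M_\phi\le+\infty$, be the component of $\{f>0\}$ containing $\max\phi$. The additional condition in \cite{HN} is
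\begin{equation}\label{H}
F<0\ \hbox{ in }(0,m_\phi]\quad\hbox{for every }\phi\in\mathcal E.
\end{equation}
Under \eqref{H}, \cite[Theorem 1.1]{HN} says that the distance from $u(t,\cdot)$ to the set $\mathcal E$ tends to $0$ as $t\to-\infty$. As $t\to+\infty$, either $u$ tends to $0$, or it tends to a ground state, or it tends locally to $M_\phi$ behind a layer of bounded width and radius $ct+o(t)$.

Without \eqref{H}, several layers can appear. Given a zero $\gamma\ge0$ of $f$, set
$$\gamma_*=\min\big\{s\in[0,\gamma]:F(s)=\textstyle\max_{[0,\gamma]}F\big\}.$$
The \emph{terrace below $\gamma$} is the family $(a_k,c_k,\varphi_k)_{k\ge1}$ constructed in Lemma \ref{terrace}. It depends only on $f$ and $\gamma$, and it is empty if $\gamma_*=0$. The numbers $0=a_0<a_1<\cdots$ are zeros of $f$ forming a finite sequence that ends at $\gamma_*$ or an infinite sequence that converges to $\gamma_*$. The speeds satisfy $c_1\ge c_2\ge\cdots>0$, and
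\begin{equation}\label{front}
\varphi_k''+c_k\varphi_k'+f(\varphi_k)=0,\quad\varphi_k'<0\ \hbox{ in }\R,\qquad\varphi_k(-\infty)=a_k,\quad\varphi_k(+\infty)=a_{k-1}.
\end{equation}

\subsection{The main results}
By \cite{P1}, a positive bounded solution of \eqref{eq} and \eqref{loc} is radially decreasing about a point independent of $t$. We take this point as the origin.

\begin{theorem}\label{th1}
Assume \eqref{hf}, and let $u$ be a positive bounded solution of \eqref{eq} satisfying \eqref{loc}.
\begin{enumerate}
\item[(i)] There is $\phi_-\in\mathcal E$ such that $u(t,\cdot)\to\phi_-$ uniformly in $\R^N$ as $t\to-\infty$.
\item[(ii)] There is a radially nonincreasing steady state $\phi_+\ge0$ such that $u(t,\cdot)\to\phi_+$ locally uniformly as $t\to+\infty$. If $\phi_+=\phi_-$, then $u$ is stationary. The limit $\gamma$ of $\phi_+$ at infinity satisfies $\gamma\le M_{\phi_-}$, and $f\equiv0$ in $[\gamma_*,\gamma]$.
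\item[(iii)] Let $(a_k,c_k,\varphi_k)$ be the terrace below $\gamma$. There are functions $\xi_k$ such that, as $t\to+\infty$, one has $\xi_k'(t)\to c_k$, $\xi_k(t)-\xi_{k+1}(t)\to+\infty$ and, uniformly in $\R^N$,
\begin{equation}\label{unif}
\max(u,\gamma)\to\phi_+,\qquad\min(u,\gamma_*)-\sum_k\big(\varphi_k(|x|-\xi_k(t))-a_{k-1}\big)\to0.
\end{equation}
\item[(iv)] If $\gamma=M_{\phi_-}$, the terrace consists of a single front.
\end{enumerate}
\end{theorem}

Unless $f$ vanishes in a whole left neighborhood of $\gamma$, we have $\gamma_*=\gamma$, and \eqref{unif} becomes
$$u(t,x)=\phi_+(x)+\sum_k\big(\varphi_k(|x|-\xi_k(t))-a_k\big)+o(1)\quad\hbox{uniformly in }\R^N.$$
The second theorem compares the position of each front with the logarithmic law. Set
$$d_k(t)=c_kt-\frac{N-1}{c_k}\ln t-\xi_k(t).$$

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, each $d_k$ has a limit in $\R\cup\{+\infty\}$ as $t\to+\infty$.
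\begin{enumerate}
\item[(i)] The limit is finite if $k=1$, or if $k\ge2$, $c_k<c_{k-1}$ and $f'(a_{k-1})<0$.
\item[(ii)] The limit is $+\infty$ if $k\ge2$ and $c_k=c_{k-1}$.
\item[(iii)] Suppose that $k\ge2$, $f'(a_{k-1})=0$ and $f'$ is Lipschitz near $a_{k-1}$. Let $h'=-f(a_{k-1}-h)$ with $h(0)>0$ small. Then $d_k(t)\ge C^{-1}\int_0^th$ for some $C>0$ and all large $t$, and the limit is $+\infty$. If moreover $c_k<c_{k-1}$, then also $d_k(t)\le C\int_0^th$ for large $t$.
\end{enumerate}
\end{theorem}

One always has $f'(a_{k-1})\le0$. Thus, for $f\in C^2$, the condition in (i) is necessary and sufficient. If $c_k<c_{k-1}$ and $f(s)$ is comparable to $(a_{k-1}-s)^m$ as $s\uparrow a_{k-1}$, then (iii) gives an extra delay of order $\ln t$ for $m=2$, and of order $t^{(m-2)/(m-1)}$ for $m>2$.

\subsection{Comments on earlier work and on the proofs}
In \cite{HN}, a single limit as $t\to-\infty$ is obtained under further conditions, such as the discreteness of the set of radial ground states. The logarithmic law for a single front with nondegenerate limits is due to Uchiyama \cite{U}. When the upper state is degenerate, the convergence to the front profile is conjectured in \cite[Section 1.3]{HN} and the position of the front is left open there.

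For the Cauchy problem, convergence to a steady state is known for uniformly localized solutions \cite{BJP}. Under nondegeneracy conditions on $f$, it was proved by Du and Pol\'a\v cik \cite{DP} for compactly supported data, and by Pol\'a\v cik \cite{P3} for radial data with a linearly stable limit at infinity. Terraces go back to \cite{FM,DGM}, and general nonlinearities on the line are treated in \cite{P2}. The work closest to Theorems \ref{th1}(iii) and \ref{th2} is that of Du and Matano \cite{DM}; see also Risler \cite{Ri} for nondegenerate gradient systems. Du and Matano allow nonradial data. They assume that the solution tends locally to a linearly stable constant and that all intermediate zeros which are stable from below are linearly stable, and they obtain the logarithmic shifts when the speeds are distinct. Here the solution is radial, but $\phi_+$ may be nonconstant, every positive zero may be degenerate, speeds may coincide, and the terrace may be infinite.

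Our main tool is the functional
$$J(t)=\frac12\int_{\R^N}e^{c(|x|-ct)}\big(|\nabla u|^2+P(u)^2\big)\,dx,$$
where $P$ is the slope of a front as a function of its height. Up to truncations, $J$ is nonincreasing (Lemma \ref{lyap}), and for a front of radius $\xi$ it is proportional to $\xi^{N-1}e^{c(\xi-ct)}$. This produces the logarithmic law without any spectral information. Exponentially weighted energies are classical \cite{FM,GR}, and the quantity $u_x+P(u)$ and its weighted norm were introduced by An, Henderson and Ryzhik \cite{AHR}. We have not found $J$ itself in the literature. We also use the zero number at the center as in \cite{CM}, nodal domains as in \cite{M}, subsolutions of the type in \cite{FM,Ro}, and, for $t\to-\infty$, the idea from \cite{BJP} that radial ground states form at most a one-parameter family.

Three finer points are not settled here: the shape of $u$ in the range $(\gamma_*,\gamma)$, where it solves the heat equation; the exact order of $d_k$ when $c_k=c_{k-1}$; and the finiteness of $\lim d_k$ when $f'(a_{k-1})=0$ and $f'$ is not Lipschitz near $a_{k-1}$.

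\section{A corollary and an example}\label{s2}

The first consequence sharpens \cite[Theorem 1.1]{HN} under its own hypotheses. It contains the conjecture mentioned above.

\begin{corollary}\label{cor}
Let $u$ be as in Theorem \ref{th1} and assume \eqref{H}. Then, as $t\to+\infty$, either $u$ converges uniformly to $0$ or to a ground state, or $M=M_{\phi_-}$ is finite and there is $\tau\in\R$ such that
$$\sup_{x\in\R^N}\Big|u(t,x)-\varphi\Big(|x|-ct+\frac{N-1}{c}\ln t+\tau\Big)\Big|\to0,$$
where $(c,\varphi)$ is the front joining $M$ to $0$. No condition on $f'(M)$ is needed. Without \eqref{H}, the same formula holds whenever $\phi_+\equiv M_{\phi_-}$.
\end{corollary}

The next result shows that this trichotomy fails in general, and that terraces and algebraic delays do occur for entire solutions. It also shows that two ground states can be connected, a possibility left open in \cite[Section 1.4]{HN}.

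\begin{proposition}\label{ex}
For $N=2$, there is $f\in C^\infty$ satisfying \eqref{hf} for which \eqref{eq} has two positive bounded solutions satisfying \eqref{loc} with the following properties. For the first one, $\phi_-$ and $\phi_+$ are distinct ground states. For the second one, $\phi_+$ is nonconstant, the terrace has two fronts, $c_2<c_1$, and $C^{-1}t^{2/3}\le d_2(t)\le Ct^{2/3}$ for large $t$.
\end{proposition}

\noindent{\bf Outline of the paper.} Section \ref{s3} contains the construction of the terrace, the Lyapunov identity and a subsolution. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s4} and \ref{s5}, and the two results above in Section \ref{s6}.

\section{Some preliminary facts}\label{s3}

We write $n=N-1$ and $r=|x|$, and we regard radial functions as functions of $r$. Since only bounded solutions are involved, we may suppose that $f\in C^1(\R)$ and $L:=\sup|f'|<+\infty$. The letters $C$ and $\kappa$ denote positive constants that may change.

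\subsection{The terrace}
For $c>0$, a \emph{$c$-trajectory} is a function $q\ge0$ on an interval such that $q^2\in C^1$ and
$$\tfrac12(q^2)'=cq-f.$$
Where $q>0$, the solutions of $\psi'=-q(\psi)$ solve $\psi''+c\psi'+f(\psi)=0$. If $f(a)=0\ge f'(a)$, the stable manifold of the equilibrium $(a,0)$ of this equation gives a $c$-trajectory $P_c^a$ to the right of $a$, which we continue up to its first zero. It depends continuously on $c$ where it is positive, and
$$P_c^a(s)\sim\lambda(s-a)\ \hbox{ as }s\downarrow a,\qquad\lambda=\lambda(c)=\tfrac12\big(c+\sqrt{c^2-4f'(a)}\big)\ge c.$$
We need three elementary facts. In the first two, $q$ is a $c$-trajectory.
\begin{enumerate}
\item[(T1)] Let $\hat q$ be a $\hat c$-trajectory with $\hat c\ge c$. If $\hat q(s_0)>q(s_0)$, or if $\hat c>c$ and $\hat q(s_0)=q(s_0)>0$, then $\hat q^2-q^2$ is positive and increasing for $s>s_0$.
\item[(T2)] If $q(a)=0$ and $\hat c>c$, then $(P_{\hat c}^a)^2-q^2$ is positive and increasing for $s>a$.
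\item[(T3)] Let $f(s_0)\le0$ and $f'<c^2/4$ in $[s_0,s_1]$. A $c$-trajectory which is positive at $s_0$, or equal to $P_c^{s_0}$, satisfies $q(s)>\frac c2(s-s_0)$ in $(s_0,s_1]$.
\end{enumerate}
Fact (T1) follows by subtracting the equations. For (T2), take $\ell\in(\lambda(c),\lambda(\hat c))$. Near $a$, the inequality $q>\ell(s-a)$ implies $q'<\ell$, so it would propagate to the left and give $q(a)>0$. Hence $q\le\ell(s-a)<P^a_{\hat c}$ near $a$, and (T1) applies. For (T3), at a first point of equality one would have $q'=c-f/q>c/2$.

\begin{lemma}\label{terrace}
Let $f(\gamma)=0$. There is a family $(a_k,c_k,\varphi_k)$ as described in Section \ref{s1} such that, for each $k$:
\begin{enumerate}
\item[(a)] $\varphi_k'=-P_{c_k}^{a_{k-1}}(\varphi_k)$, $f'(a_k)\le0$, and $f>0$ in a left neighborhood of $a_k$;
\item[(b)] $P_{c_k}^{a_{k-1}}$ extends to a $c_k$-trajectory on $[a_{k-1},\gamma]$;
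\item[(c)] for $0<c'<c_k$, there are $\beta<a_k$ arbitrarily close to $a_k$ and $c'$-trajectories that are positive in $[0,\beta)$ and vanish at $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a=a_{k-1}<\gamma_*$ has been constructed. The set of $c>0$ such that $P_c^a>0$ in $(a,\gamma]$ is open, and it is a half-line by (T2) and (T3). Let $c_k$ be its infimum. Any $c$-trajectory $q$ on $[a,\gamma]$ with $q(a)=0$ satisfies
\begin{equation}\label{int}
\tfrac12q(s)^2+F(s)-F(a)=c\int_a^sq,
\end{equation}
so $q$ is bounded, uniformly for bounded $c$. As $F(\gamma_*)>F(a)$, it follows that $c_k>0$. The monotone limit $P$ of $P_c^a$ as $c\downarrow c_k$ is a $c_k$-trajectory on $[a,\gamma]$. It coincides with $P_{c_k}^a$ up to the first zero $a_k$ of the latter, and $a_k\le\gamma$ by openness. This gives (b).

Either $a_k=\gamma$, or $P^2$ has an interior minimum at $a_k$. In both cases $f(a_k)=0$, so $P$ defines a solution $\varphi_k$ of \eqref{front}. If $f'(a_k)>0$, then $P^2$ would increase to the left of $a_k$, which is absurd. Thus $f'(a_k)\le0$, and (T3) shows that $f(s_0)\le0$ is impossible for $s_0<a_k$ close to $a_k$. This proves (a).

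By \eqref{int} and induction, $F<F(a_k)$ in $[0,a_k)$, so $a_k\le\gamma_*$. We stop if $a_k=\gamma_*$. Otherwise, (T2) applied to $P$ at $a_k$ gives $c_{k+1}\le c_k$. Suppose that the process never stops. By (T3), $c_k^2/4\le\max_{[a_{k-1},a_k]}f'$, and this bound tends to $0$ since $f'(a_{k-1})\le0$ and $a_k-a_{k-1}\to0$. By \eqref{int}, $F(\gamma_*)-F(a_{k-1})\le Cc_k\to0$. Hence $a_k\to\gamma_*$.

For (c), observe that every $c'$-trajectory $q$ defined on all of $[0,a_k]$ satisfies $q>P_{c_j}^{a_{j-1}}$ in $[a_{j-1},a_j)$ for $j\le k$. Otherwise, (T1) or (T2) would give $P_{c_j}^{a_{j-1}}(a_j)>0$. Let $q_\ep$ be the $c'$-trajectory with $q_\ep(0)=\ep>0$, and let $\ep_*$ be the infimum of those $\ep$ for which $q_\ep>0$ in $[0,a_k]$; large $\ep$ have this property. The limit of $q_\ep$ as $\ep\downarrow\ep_*$ is a $c'$-trajectory on $[0,a_k]$, hence it is positive in $[0,a_k)$. So $\ep_*>0$, and $q_{\ep_*}(a_k)=0$ by openness. For $\ep<\ep_*$, (T1) shows that $q_\ep$ first vanishes at some $\beta<a_k$, and $\beta\to a_k$ as $\ep\uparrow\ep_*$.
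\end{proof}

\subsection{A Lyapunov functional and a subsolution}\label{s32}
When $k$ is fixed we write $a=a_{k-1}$, $b=a_k$, $c=c_k$ and $\varphi=\varphi_k$. We normalize $\varphi(0)=\theta=\theta_k$, where $\theta\in(a,b)$ is such that $f>0$ in $[\theta,b)$. Since $\lambda\ge c$,
\begin{equation}\label{decay}
\varphi(z)-a+|\varphi'(z)|\le Ce^{-3cz/4}\quad\hbox{in }\R.
\end{equation}
Let $P$ be the trajectory in Lemma \ref{terrace}(b). It continues as a positive $c$-trajectory in $(\gamma,\gamma+2\delta]$ for some $\delta>0$: if $P(\gamma)=0$, then $f'(\gamma)\le0$ as above, and we use $P_c^\gamma$. We redefine $P$ in $(\gamma+\delta,+\infty)$ so that it is positive and $C^2$ in $(\gamma,+\infty)$ and $P'=c$ in $[\gamma+2\delta,+\infty)$. Put $\tilde f=f$ up to $\gamma+\delta$ and $\tilde f=P(c-P')$ beyond. Then $\tilde f\in C^1$, $\tilde f=0$ in $[\gamma+2\delta,+\infty)$ and, with $G(s)=\int_a^sP$,
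\begin{equation}\label{PG}
\tfrac12(P^2)'=cP-\tilde f,\qquad P(s)\le C(s-a),\qquad(s-a)^2\le CG(s)\qquad\hbox{in }[a,+\infty).
\end{equation}

\begin{lemma}\label{lyap}
Let $v\ge a$ solve $v_t=v_{rr}+\frac nrv_r+\tilde f(v)+g$. Set $W=r^ne^{c(r-ct)}$ and $w=v_r+P(v)$. Then
\begin{align}
\partial_t\Big[\frac W2\big(v_r^2+P(v)^2\big)\Big]-\partial_r(Wv_rv_t)&=-\frac W2\Big[(v_t+cv_r)^2+(v_t-cP(v))^2\Big]+Wgv_t\notag\\
&\le W\Big[-\frac{c^2}8w^2+g^2+cgP(v)\Big].\label{ly}
\end{align}
For $n=0$, this holds for $r\in\R$.
\end{lemma}

\begin{proof}
Since $W_t=-c^2W$ and $W_r=(c+n/r)W$, the left-hand side divided by $W$ equals
$$-\tfrac{c^2}2(v_r^2+P^2)+(cP-\tilde f)v_t-v_t\big(v_{rr}+(c+\tfrac nr)v_r\big)=-\tfrac{c^2}2(v_r^2+P^2)-v_t^2-cv_t(v_r-P)+gv_t.$$
This is the identity. For the inequality, use $g(v_t-cP)\le g^2+\frac14(v_t-cP)^2$ and $cw=(v_t+cv_r)-(v_t-cP)$.
\end{proof}

\begin{lemma}\label{sub}
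Let $\rho(z)=e^{-cz/2}$. There are $K,\ep_0>0$ with $K\ep_0\le c/4$ and the following property. If
$$0<\ep(t)\le\ep_0,\qquad\ep'\ge-\frac{c^2}{16}\ep,\qquad\zeta'=c-\frac n\zeta-K\ep,$$
then $\uu=\varphi(z)-\ep(t)\rho(z)$, with $z=r-\zeta(t)$, satisfies
\begin{equation}\label{subineq}
\uu_t-\uu_{rr}-\frac nr\uu_r-f(\uu)\le-\frac{c^2}8\ep\rho+\frac{nz}{\zeta r}\,\uu_r\qquad\hbox{wherever }\uu_r\le0.
\end{equation}
At such points, $\ep\rho\le2|\varphi'|/c$ and $|\uu_r|\le|\varphi'|$.
\end{lemma}

\begin{proof}
The last assertion follows from $\uu_r=\varphi'+c\ep\rho/2$. The left-hand side of \eqref{subineq} equals
$$K\ep\,\uu_r+\frac{nz}{\zeta r}\uu_r-\ep'\rho-\frac{c^2}4\ep\rho+f(\varphi)-f(\varphi-\ep\rho).$$
Suppose $\uu_r\le0$. If $|z|\ge z_0$, with $z_0$ large, then $\varphi$ and $\varphi-\ep\rho$ are both close to $a$ or both close to $b$, where $f'\le c^2/16$. This gives \eqref{subineq}. If $|z|\le z_0$ and $\ep_0$ is small, then $\uu_r\le-\frac12\min_{[-z_0,z_0]}|\varphi'|$, and it suffices to take $K$ large. Finally, we decrease $\ep_0$ so that $K\ep_0\le c/4$.
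\end{proof}

The restriction $\uu_r\le0$ will be harmless, because it holds at any interior point where $\uu$ touches a nonincreasing function from below.

\section{Proof of Theorem \ref{th1}}\label{s4}

\subsection{The behavior as $t\to-\infty$}
We recall some facts from \cite[Section 4.1]{HN}. They rest on \cite{P1}, and their proofs do not use \eqref{H}. One has $u_r<0$ for $r>0$, and there is $\nu>0$ such that, for every $T$,
\begin{equation}\label{exp}
u+|u_t|+|\nabla u|+|D^2u|\le C_Te^{-\nu r}\quad\hbox{for }t\le T.
\end{equation}
The energy $E[u]=\int(\frac12|\nabla u|^2-F(u))$ has derivative $-\|u_t\|_{L^2}^2$ and a finite limit $\ell$ as $t\to-\infty$. The family $(u(t,\cdot))_{t\le0}$ is relatively compact for the uniform norm, and its set $\mathcal A$ of limit points as $t\to-\infty$ consists of ground states of energy $\ell$.

Choose $\eta,\kappa_0,R>0$ such that $f'\le-\kappa_0$ in $[0,\eta]$ and $u\le\eta$ for $t\le0$ and $r\ge R$. Let $y\in H^2(\R^N)$ and $V$ be radial, with $|V|\le L$, and $V\le-\kappa_0$ for $r\ge R$. We claim that
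\begin{equation}\label{coer}
y(R)=0\quad\Longrightarrow\quad\|y\|_{H^1}\le C\|g\|_{L^2},\qquad g=\Delta y+Vy,
\end{equation}
with $C$ independent of $y$ and $V$. Multiplying by $y$ gives the bound outside $B_R$. The equation then bounds $y''$ in $L^2(R,R+1)$, so $|y'(R)|\le C\|g\|_{L^2}$. Fix $r_0\in(0,R)$ such that the first Dirichlet eigenvalue of $B_{r_0}$ exceeds $L$. Gronwall's lemma bounds $y$ and $y'$ in $[r_0,R]$. Multiplying by $y-y(r_0)$ gives the bound in $B_{r_0}$, and \eqref{coer} follows.

By \eqref{coer}, an element of $\mathcal A$ is determined by its value at $R$. These values form the interval $I$ of limit points of $u(t,R)$ as $t\to-\infty$, so we must show that $I$ is a point. We may assume that $e(t)=\ell-E[u(t,\cdot)]$ is positive for all $t$, since otherwise $u$ is stationary for very negative times. If $t\le0$ and $u(t,R)\in I$, take $\phi\in\mathcal A$ with $\phi(R)=u(t,R)$ and apply \eqref{coer} to $y=u(t,\cdot)-\phi$, for which $g=u_t$. As $\phi$ is a critical point of $E$,
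$$e(t)\le C\|y\|_{H^1}^2\le C\|u_t\|_{L^2}^2=Ce'(t),\qquad\hbox{hence}\qquad\|u_t\|_{L^2}\le C(\sqrt e)'(t).$$
If $I$ were not a point, there would be times $t_j<t_j'\to-\infty$ such that $u(t,R)\in I$ for $t\in[t_j,t_j']$ and $u(t_j',R)-u(t_j,R)$ is a fixed positive number. But $\|u(t_j',\cdot)-u(t_j,\cdot)\|_{L^2}\le C\sqrt{e(t_j')}\to0$, and $\nabla u$ is bounded. This contradiction proves (i). The comparison principle then gives $u<M_{\phi_-}$.

\subsection{The behavior as $t\to+\infty$}
We proceed in five steps.

\step{Step 1: convergence to a steady state.}
We use the following form of the Sturm property \cite{A,CP}. Let $y$ be a radial solution of $y_t=\Delta y+Vy$ in $[t_1,t_2]\times\overline{B_\varrho}$, with $V$ radial and bounded and $y(t,\varrho)\ne0$ for all $t$. For $t>t_1$, the number of zeros of $y(t,\cdot)$ in $[0,\varrho]$ is finite and nonincreasing, and it drops across each time at which $y(t,0)=0$.

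Let $\Phi_\alpha$ be the radial steady state with $\Phi_\alpha(0)=\alpha$. We claim that, if $0<\alpha\ne\phi_-(0)$, then $y=u-\Phi_\alpha$ satisfies $y(t,0)\ne0$ for large $t$. This follows at once from the Sturm property if $\Phi_\alpha$ takes a value outside $(0,\sup u]$. Otherwise, it suffices to find $t_0$ such that, for every $T>t_0$,
\begin{equation}\label{far}
y\ne0\quad\hbox{in }[t_0-1,T]\times[\varrho_T,+\infty)\quad\hbox{for some }\varrho_T.
\end{equation}
Indeed, $y(t_0,\cdot)$ then has finitely many zeros, and their number bounds the number of later drops.

If $\inf\Phi_\alpha>0$, then \eqref{far} follows from \eqref{exp}. Suppose that $\inf\Phi_\alpha=0$. The function $H=\frac12\Phi_\alpha'^2+F(\Phi_\alpha)$ is nonincreasing, and therefore nonnegative. So $\Phi_\alpha$ has no critical point at small positive levels, where $F<0$, and $\Phi_\alpha(+\infty)=0$. Increase $R$ so that $\Phi_\alpha\le\eta$ for $r\ge R$. Then $\Phi_\alpha(R)\ne\phi_-(R)$; otherwise the two functions would agree for $r\ge R$ by the maximum principle, hence everywhere. By (i), after changing the sign of $y$ if necessary, there are $\ep>0$ and $t_0<0$ such that $y(t,R)\ge\ep$ for $t\le t_0$. Take $\sigma>0$ with $\sigma^2-n\sigma/R\ge L$. In $\{t\le t_0,\ r\ge R\}$, the function $y$ is bounded and $V\le-\kappa_0$, so the maximum principle gives $y\ge\ep e^{-\sigma(r-R)}$. For $t\ge t_0$ and $r\ge R$, it gives
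$$y\ge\ep e^{-\sigma(r-R)}-Ce^{(4\sigma^2+L)(t-t_0)-2\sigma(r-R)}.$$
This proves \eqref{far} and the claim.

The claim shows that $u(t,0)$ has a limit $\alpha$ as $t\to+\infty$. Any locally uniform limit $U$ of $u(t_j+\cdot,\cdot)$, with $t_j\to+\infty$, satisfies $U(t,0)=\alpha$ for all $t$. If $U\ne\Phi_\alpha$ at some point, the Sturm property on a short time interval would give infinitely many drops of a finite number. Hence $u(t,\cdot)\to\phi_+:=\Phi_\alpha$ locally uniformly. Clearly $f(\gamma)=0$ and $\gamma\le M_{\phi_-}$, and the first limit in \eqref{unif} follows from $u_r<0$. If $\gamma=0$, the convergence is uniform, and the maximum principle shows that \eqref{exp} holds for all $t\in\R$ with a single constant, after decreasing $\nu$ if necessary. Then $E[u(t,\cdot)]\to E[\phi_+]$. In particular, $u$ is stationary if $\phi_+=\phi_-$.

\step{Step 2: $f$ vanishes in $[\gamma_*,\gamma]$.}
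If $N=1$, then \eqref{H} always holds, and \cite[Corollary 2.1]{HN} gives $\gamma\in\{0,M_{\phi_-}\}$ and $\gamma_*=\gamma$. Let $N\ge2$ and $F_*=F(\gamma_*)$, and suppose that $F\not\equiv F_*$ in $[\gamma_*,\gamma]$. We will build a decreasing steady state $\psi$ on a distant annulus, which $u$ cannot cross in the way imposed by Step 1.

Fix $s_*\in(\gamma_*,\gamma)$ and $\kappa_1>0$ with $\int_{s_*}^\gamma\sqrt{2(F_*-F)}\ge5\kappa_1$, and set
$$p_0=\big(2(F_*+1-\textstyle\min_{[0,\gamma+1]}F)\big)^{1/2},\qquad A=2np_0/\kappa_1,\qquad\delta_0=\min(1,1/A).$$
There are $T$ and $R$ such that $u<\gamma+\delta_0/2$ for $t\ge T$ and $r\ge R$. We work only in that region, so in this step we may increase $f$ above $\gamma+\delta_0/2$ and assume that $F(\gamma+\delta_0)>F_*$. For small $\ep>0$, let $\beta\in(\gamma,\gamma+\delta_0)$ be the first point at which $F(s)=F_*+\ep(1+A(s-\gamma))$. Then
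$$F_*+\ep\le F(\beta)\le F_*+2\ep,\qquad F(\beta)-F(s)\ge A\ep(\beta-s)\ \hbox{ in }[\gamma,\beta],\qquad f(\beta)>0.$$
Let $r_1=\kappa_1/\ep$, and let $\psi$ solve $\psi''+\frac nr\psi'+f(\psi)=0$ with $\psi(r_1)=\beta$ and $\psi'(r_1)=0$. Let $r_2\le+\infty$ be the next zero of $\psi'$. The function $H=\frac12\psi'^2+F(\psi)$ satisfies $H'=-n\psi'^2/r$. As long as $\psi\ge\gamma$, we have $|\psi'|\le p_0$ and
$$\tfrac12\psi'^2\ge F(\beta)-F(\psi)-\frac{np_0}{r_1}(\beta-\psi)\ge\frac{A\ep}2(\beta-\psi).$$
So $\psi$ crosses $\gamma$ at a radius at most $r_1+C\ep^{-1/2}\le2r_1$, where $r(H-F_*)\le4\kappa_1$. After that, as long as $r<r_2$ and $\psi\ge\gamma_*$, the inequality $n\ge1$ gives
$$\big(r(H-F_*)\big)'\le-\tfrac12\psi'^2-(F_*-F(\psi))\le\psi'\sqrt{2(F_*-F(\psi))}.$$
Thus $F(\psi)\le F_*-\kappa_1/r$ once $\psi\le s_*$. It follows that $\psi$ stays above $\gamma_*$ up to $r_2$. Moreover $\psi\ge C^{-1}r^{-1/2}$ there, with $C$ independent of $\ep$; when $\gamma_*=0$, use $|F(s)|\le Cs^2$. By \eqref{exp}, $y=u-\psi$ is negative at time $T$ if $\ep$ is small.

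Next, for $r\ge r_1$,
$$F(\phi_+(r))\le F(\gamma)+\int_r^{+\infty}\frac n{r'}\,\phi_+'^2\,dr'\le F_*+\frac C{r_1}\big(\phi_+(r_1)-\gamma\big)<F_*+\ep$$
if $\ep$ is small. Hence $\beta>\phi_+(r_1)$. Choose $r_3\in(r_1,r_2)$ with $\psi(r_3)<\gamma$. By Step 1, there is $t^*>T$ such that $y(t^*,r_1)<0<y(t^*,r_3)$. If $r_2=+\infty$, we replace it by a finite number larger than $r_3$ at which $y<0$ for $T\le t\le t^*$.

Consider the rectangle $[T,t^*]\times[r_1,r_2]$. On the side $r=r_1$ we have $y_r<0$, and on the side $r=r_2$ we have $y_r<0$ or $y<0$. The component of $\{y>0\}$ containing $(t^*,r_3)$ does not meet $\{t=T\}$. The maximum of $e^{-(L+1)t}y$ over this component can therefore be attained only on the side $r=r_1$. So a path in $\{y>0\}$ joins $(t^*,r_3)$ to that side. This path separates the component of $\{y<0\}$ containing $(t^*,r_1)$ from the sides $t=T$ and $r=r_2$. The minimum of $e^{-(L+1)t}y$ over the latter component is then attained on the side $r=r_1$, which contradicts $y_r<0$. Statement (ii) is proved.

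\step{Step 3: a lower bound on the speed and a tail estimate.}
For $0<s<u(t,0)$, define $X(t,s)$ by $u(t,X(t,s))=s$. If $s<\gamma$, then $X(t,s)\to+\infty$. Set $\xi_k(t)=X(t,\theta_k)$, or $\xi_k(t)=0$ when this is undefined. We fix $k$, use the notation of Section \ref{s32}, and write $\xi=\xi_k$.

\begin{lemma}\label{speed}
Let $0<c'<c$, $0<s<b$ and $\theta\le s'<b$. There are $\tau,C>0$, depending only on $f$, $N$ and these numbers, such that
$$X(t,s)\ge X(t',s')+c'(t-t')-C$$
whenever $X(t',s')\ge C$ and $t\ge t'+\tau$. If $s<s'$, this holds for all $t\ge t'$.
\end{lemma}

\begin{proof}
Let $c''\in(c',c)$. Lemma \ref{terrace}(c) gives $\beta\in(\max(s,\theta),b)$ and a decreasing solution of $\psi''+c''\psi'+f(\psi)=0$ on an interval $[0,l]$, with $\psi(0)=\beta$, $\psi'(0)=0$ and $\psi(l)=0$. Extend it by $\beta$ on the left and by $0$ on the right. Then $\psi(r-c't-A)$ is a generalized subsolution as soon as $c't+A>n/(c''-c')$.

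The solution of $\dot\omega=f(\omega)$ with $\omega(0)=s'$ is increasing and exceeds $\beta$ at some time $\tau$. The solution of the Cauchy problem with datum $s'\mathbf 1_{B_\varrho}$ converges at the origin to $\omega$, uniformly in $[0,\tau]$, as $\varrho\to+\infty$. For $\varrho$ large and $r\le X(t',s')-\varrho$, we thus have $u(t'+\tau,r)\ge\beta$, and also $u(t,r)\ge s$ for $t\in[t',t'+\tau]$ if $s<s'$. It remains to place the subsolution below $u$ at time $t'+\tau$.
\end{proof}

\begin{lemma}\label{tail}
There are $\mu\in(c/2,c)$ and $C,\kappa>0$ such that, for large $t$ and all $r\ge0$,
\begin{equation}\label{tl}
u(t,r)\le a+Ce^{-\mu(r-\xi(t))}+Ce^{-\kappa t}.
\end{equation}
The last term can be omitted if $k\ge2$. Moreover, $\xi(t+t')-\xi(t)$ is bounded for large $t$ and bounded $t'$.
\end{lemma}

\begin{proof}
Fix $s'\in(\theta,b)$ and $c/2<\mu<c''<c'<c$, with $c''$ so close to $c$ that $P_{c''}^a>0$ in $(a,s']$. Let $\psi'=-P_{c''}^a(\psi)$ in $[0,+\infty)$, with $\psi(0)=s'$. Then $\psi-a\le Ce^{-\mu z}$. Let $T$ be large. Put $h_0=0$ if $k\ge2$, and $h_0(t)=\ep e^{-\kappa(t-T)}$ if $k=1$. For $t\ge T$ and $r>c't+A$, with $A\ge0$, the function $\bar u=\psi(r-c't-A)+h_0$ satisfies
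$$\bar u_t-\Delta\bar u-f(\bar u)\ge(c'-c'')|\psi'|-\kappa h_0+f(\psi)-f(\psi+h_0)\ge0$$
if $\ep$ and $\kappa$ are small. For $k=1$ we have used $f'(0)<0$ where $\psi$ is small, and a positive lower bound on $|\psi'|$ elsewhere.

Choose $A_0\ge0$ such that $u(T,r)\le a+h_0(T)$ for $r\ge c'T+A_0$. Given $t_1\ge T$, let $A$ be the larger of $A_0$ and $\max_{T\le t\le t_1}(X(t,s')-c't)$. The comparison principle gives $u\le\bar u$ for $T\le t\le t_1$ and $r\ge c't+A$. By Lemma \ref{speed} with $s=\theta$, we have $c't_1+A\le\xi(t_1)+C$. This proves \eqref{tl} at time $t_1$.

Since $(u-a)^+$ is a subsolution of $v_t=\Delta v+Lv$, the estimate \eqref{tl} implies $\xi(t+t')\le\xi(t)+C$ for bounded $t'\ge0$. Combining this with Lemma \ref{speed} for $s=s'=\theta$ gives $\xi(t+t')\ge\xi(t+t'+\tau)-C\ge\xi(t)-C$.
\end{proof}

\step{Step 4: convergence of the profiles.}
We prove by induction on $k$ that, as $T\to+\infty$,
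\begin{equation}\label{prof}
u(T+t,\xi(T)+z)\to\varphi(z-ct)\quad\hbox{in }C^{1,2}_{\rm loc}(\R^2).
\end{equation}
Let $U$ be a limit of the left-hand side along a sequence $T_j\to+\infty$. It solves $U_t=U_{zz}+f(U)$, with $0\le U\le\gamma$ and $U_z\le0$. If $k\ge2$, the induction hypothesis gives $\xi_{k-1}-\xi_k\to+\infty$, because $\varphi_{k-1}<a<\theta$. It then also gives $U\ge a$, because $\varphi_{k-1}(-\infty)=a$. By Lemma \ref{tail} and the strong maximum principle, $U_z<0$, and $\chi(t)=\lim(\xi(T_j+t)-\xi(T_j))$ is the unique point where $U(t,\cdot)=\theta$. With parabolic estimates, the same lemma gives
\begin{equation}\label{Utail}
U-a+|U_z|+|U_t|+|U_{zz}|\le C\min\big(1,e^{-\mu(z-\chi(t))}\big).
\end{equation}

We claim that $\chi(t')-ct'$ is bounded above as $t'\to-\infty$. By \eqref{decay}, there are $s<b$ and $z_1$ such that $\varphi-\ep_0\rho<s$ in $\R$ and $\varphi-\ep_0\rho<a$ in $[z_1,+\infty)$. By Lemma \ref{speed}, $U(t'+\tau,\cdot)\ge s$ in $(-\infty,\chi(t')-C]$. Apply Lemma \ref{sub} with
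$$n=0,\qquad\ep(t)=\ep_0e^{-c^2(t-t'-\tau)/16},\qquad\zeta(t'+\tau)=\chi(t')-C-z_1.$$
Then $\uu<U$ at time $t'+\tau$, and $\uu<a\le U$ for large $|z|$, locally uniformly in time. By \eqref{subineq} there is no first contact, so $\uu<U$ at time $0$. For very negative $t'$ this gives $0=\chi(0)\ge\zeta(0)-1\ge\chi(t')-ct'-C$, as claimed.

Now set
$$J(t)=\frac12\int_\R e^{c(z-ct)}\big(U_z^2+P(U)^2\big)dz,\qquad D(t)=\frac12\int_\R e^{c(z-ct)}\big(U_z+P(U)\big)^2dz.$$
Since $2\mu>c$, \eqref{Utail} gives $J(t)\le Ce^{c(\chi(t)-ct)}$, so $J$ is bounded as $t\to-\infty$. By Lemma \ref{lyap}, $J'\le-c^2D/4$. Hence $D$ is integrable at $-\infty$. On the other hand, an integration by parts and the identity $cG-P^2/2=F-F(a)$ show that $D$ is the usual weighted energy:
$$D=\int_\R e^{c(z-ct)}\big(\tfrac12U_z^2-F(U)+F(a)\big)dz,\qquad D'=-\int_\R e^{c(z-ct)}(U_t+cU_z)^2dz\le0.$$
A nonnegative nonincreasing function which is integrable at $-\infty$ vanishes identically. Thus $U_z=-P(U)$, that is, $U=\varphi(z-\chi(t))$. The equation gives $\chi(t)=ct$, and \eqref{prof} is proved.

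It follows that $\xi_k'=-(u_t/u_r)(t,\xi_k)\to c_k$. By \eqref{prof}, the monotonicity of $u$ in $r$ and the separation of the fronts, $\min(u,a_j)-\sum_{k\le j}(\varphi_k(r-\xi_k)-a_{k-1})\to0$ uniformly for each $j$. Both $\min(u,\gamma_*)-\min(u,a_j)$ and the rest of the sum lie in $[0,\gamma_*-a_j]$. This proves (iii).

\step{Step 5: the case $\gamma=M_{\phi_-}$.}
Here $\gamma_*=\gamma$ by Step 2. Let $c=c_1$, and let $P$ be the corresponding trajectory on $[0,\gamma]$. Regard $p=-\phi_-'$ and $\sigma=n/r$ as functions of $s=\phi_-(r)$. Then $\frac12(p^2)'=\sigma p-f$, and $\sigma$ is nondecreasing with $\sigma(0^+)=0$. So $p(s)\sim\sqrt{-f'(0)}\,s$, and $p<P$ near $0$. Since $\frac12(p^2-P^2)'=\sigma p-cP$, the inequality $p<P$ persists as long as $\sigma\le c$. If $p>P$ at a point where $\sigma\ge c$, then $p^2-P^2$ increases from there on, which contradicts $p(\phi_-(0))=0$. Hence $P\ge p>0$ in $(0,\phi_-(0))$. So $a_1\ge\phi_-(0)$, and $a_1=M_{\phi_-}$ because $f(a_1)=0$. This completes the proof of Theorem \ref{th1}.\qed

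\section{Proof of Theorem \ref{th2}}\label{s5}

We fix $k$, keep the notation of Section \ref{s32}, and write $d=d_k$. We know that $d(t)=o(t)$. Fix $R>0$ such that $u\le\gamma+\delta$ for $r\ge R$ and large $t$; in that region $\tilde f(u)=f(u)$. The position of the front is related to the weight $W$ by
\begin{equation}\label{W}
W(t,\xi(t)+z)=\Big(\frac{\xi(t)+z}t\Big)^ne^{cz}\,e^{-cd(t)}.
\end{equation}
We set $\Lambda=c^n\int_\R e^{cz}\varphi'^2=c^{n+1}\int_\R e^{cz}G(\varphi)\in(0,+\infty)$.

\step{Step 1: the limit of $d$ exists when $k=1$.}
By \eqref{tl} and parabolic estimates, $u+|u_r|+|u_t|\le C(e^{-\mu(r-\xi)}+e^{-\kappa t})$. Choose $c''>c$ with $c(c''-c)<\kappa$, and set
$$J(t)=\frac12\int_R^{c''t}W\big(u_r^2+P(u)^2\big)dr.$$
When we differentiate $J$ and use Lemma \ref{lyap}, the boundary term at $R$ is $O(e^{-c^2t})$. The boundary terms at $c''t$ are at most
$$Ct^ne^{c(c''-c)t}\big(e^{-2\mu(c''-c)t+o(t)}+e^{-2\kappa t}\big),$$
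which is exponentially small. Hence $J$ has a limit in $[0,+\infty)$. The term $e^{-\kappa t}$ in the bound on $u$ contributes an exponentially small amount to $J$, which is $o(e^{-cd})$. So \eqref{prof}, \eqref{W} and dominated convergence give $J(t)=(\Lambda+o(1))e^{-cd(t)}$. Thus $d$ has a limit in $\R\cup\{+\infty\}$.

\step{Step 2: the limit of $d$ exists when $k\ge2$.}
Now $u$ takes values below $a$, so we apply Lemma \ref{lyap} to a larger function. Let $h$ be either $0$ or the function in statement (iii). For large $T$, we have $u(t,R)>a$ for all $t\ge T$. Let $v$ solve
\begin{equation}\label{v}
\left\{\begin{array}{l}
v_t=\Delta v+\tilde f(v-h)-f(a-h)\quad\hbox{for }t>T,\ r>R,\\[2pt]
v(t,R)=u(t,R)+h(t),\qquad v(T,\cdot)=\max(u(T,\cdot)+h(T),a).
\end{array}\right.
\end{equation}
The functions $a$, $u+h$ and $\gamma+2\delta+h$ solve the same equation, so $\max(u,a)\le v\le\gamma+2\delta+h$. Since $v(T,\cdot)-a$ has bounded support, $v-a$ and its derivatives decay faster than any exponential in $r$. Set $J(t)=\frac12\int_R^{+\infty}W(v_r^2+P(v)^2)dr$, and let $\|\cdot\|$ be the norm of $L^2((R,+\infty),W\,dr)$. For $t\ge T+1$, Lemma \ref{lyap} gives
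\begin{equation}\label{J'}
J'\le-\frac{c^2}8\|w\|^2+\|g\|^2+c\int WgP(v)+Ce^{-c^2t},\qquad g=-\int_0^h\big(\tilde f'(v-\sigma)-f'(a-\sigma)\big)d\sigma,
\end{equation}
with $C$ independent of $T$. Moreover $\frac12(v_r^2+P(v)^2)\ge-\partial_rG(v)$. An integration by parts, \eqref{prof}, \eqref{W} and Fatou's lemma yield
\begin{equation}\label{Jlow}
J(t)\ge c\int WG(v)\ge c\int WG(\max(u,a))\ge(\Lambda+o(1))e^{-cd(t)}\quad\hbox{as }t\to+\infty.
\end{equation}

Take $h=0$, so that $g=0$. As $T\to+\infty$, the functions $v(T,\xi(T)+\cdot)$ converge locally uniformly to $\varphi$, and they are bounded by $a+Ce^{-\mu z}$. Hence $v(T+1,\xi(T)+c+\cdot)\to\varphi$ in $C^1_{\rm loc}$, and $v-a+|v_r|\le C\min(1,e^{-\mu(r-\xi(T))})$ at time $T+1$. It follows that $J(T+1)=(\Lambda+o(1))e^{-cd(T)}$. With \eqref{J'} and \eqref{Jlow}, we obtain
$$\limsup_{t\to+\infty}e^{-cd(t)}\le(1+o(1))e^{-cd(T)}+Ce^{-c^2T}\quad\hbox{as }T\to+\infty.$$
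So $e^{-cd}$ has a finite limit, and $d$ has a limit in $\R\cup\{+\infty\}$. Statement (ii) follows, since $d_k-d_{k-1}=\xi_{k-1}-\xi_k\to+\infty$ when $c_k=c_{k-1}$.

\step{Step 3: the lower bound on $d$ in {\rm(iii)}.}
Here $0<f(a-h)\le Ch^2$, so $h\to0$ and $h(t)\ge\kappa/t$ for large $t$. Fix a large $T$, use this $h$ in \eqref{v}, and put $y=v-a$. Then $|g|\le Chy$, and $g/h+\tilde f'(v)\to0$ uniformly as $t\to+\infty$. By \eqref{PG} and \eqref{Jlow}, we also have $\|y\|^2\le CJ$ and $J\le\|w\|^2+C\|y\|^2$. We claim that, for some $\eta>0$ and all large $t$,
\begin{equation}\label{claim}
-\frac{c^2}8\|w\|^2+\|g\|^2+c\int WgP(v)\le-\eta hJ.
\end{equation}
Granting this, \eqref{J'} and $\int_0^th=o(t)$ give $J(t)\le C\exp(-\eta\int_0^th)$. Then \eqref{Jlow} gives $cd(t)\ge\eta\int_0^th-C$, which is the desired bound since $\int_0^{+\infty}h=+\infty$.

Suppose that \eqref{claim} fails with $\eta=1/j$ at times $t_j\to+\infty$. At these times, $\|w\|^2\le ChJ=o(J)$. Fix $\delta_1\in(0,b-a)$ such that $P(s)\ge\frac{3c}4(s-a)$ in $[a,a+\delta_1]$. Let $r_j$ be the largest radius at which $y(t_j,\cdot)=\delta_1$, and let $W_j=W(t_j,r_j)$. Since $v\ge u$, we have $r_j\to+\infty$. For large $j$ and $r\ge r_j$,
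$$(Wy^2)_r=W\big[(c+\tfrac nr)y^2+2yw-2yP(v)\big]\le W\big[-\tfrac c4y^2+Cw^2\big],$$
and therefore
\begin{equation}\label{tight}
\int_r^{+\infty}Wy^2\le C\,(Wy^2)(t_j,r)+C\|w\|^2.
\end{equation}
As $y$ is bounded, it follows that $\|y\|^2\le CW_j+C\|w\|^2$. Hence $J\le CW_j$ and $\|w\|^2=o(W_j)$. The uniformly Lipschitz functions $v(t_j,r_j+\cdot)$ therefore converge locally uniformly to the solution of $V'=-P(V)$ with $V(0)=a+\delta_1$, which is a translate $\varphi(\cdot+z_1)$. By \eqref{tight} and \eqref{decay}, the upper limit of $W_j^{-1}\int_{|r-r_j|>l}Wy^2$ tends to $0$ as $l\to+\infty$. Since $|gP(v)|\le Chy^2$, we conclude that
$$\frac1{hW_j}\int WgP(v)\to-e^{-cz_1}\Gamma,\qquad\Gamma=\int_\R e^{cz}f'(\varphi)|\varphi'|\,dz.$$
Now $(e^{cz}|\varphi'|)'=e^{cz}f(\varphi)$ and $|f(\varphi)|\le C(\varphi-a)^2$. So
$$\Gamma=c\int_\R e^{cz}f(\varphi)\,dz=c\lim_{z\to+\infty}e^{cz}|\varphi'(z)|.$$
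This limit is positive, because the logarithmic derivative $f(\varphi)/P(\varphi)=O(\varphi-a)$ of $e^{cz}|\varphi'|$ is integrable at $+\infty$. The left-hand side of \eqref{claim} is thus at most $-\kappa hW_j$ for large $j$, while it exceeds $-hJ/j\ge-ChW_j/j$. This contradiction proves \eqref{claim}.

\step{Step 4: the upper bounds on $d$.}
It remains to prove (i) and the last assertion of (iii). If $k=1$, put $h_1=0$. If $k\ge2$, we have $c<c_{k-1}$, and we first estimate $u$ between the two fronts. Choose $c<c^*<c'<c_{k-1}$ and $T_0$ so large that $u(t,c't)\ge\theta_{k-1}$ and $u(t,1)>a$ for $t\ge T_0$. Let $\Theta'=\kappa f(\Theta)$ with $\Theta(0)=\theta_{k-1}$; then $\Theta$ increases to $a$. In the region $1<r<c'(t-T_0)$,
$$(\partial_t-\Delta)\,\Theta\Big(t-T_0-\frac r{c'}\Big)=\kappa f(\Theta)\Big(1-\frac{\kappa f'(\Theta)}{c'^2}+\frac n{c'r}\Big)\le f(\Theta)$$
if $\kappa<1$ is small. By comparison, for large $t$,
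\begin{equation}\label{between}
u(t,c^*t)\ge\Theta\big((1-c^*/c')t-T_0\big)=:a-h_1(t),\qquad h_1'=-\kappa_1f(a-h_1),\quad0<\kappa_1<1.
\end{equation}
In case (i), $h_1$ decays exponentially, and we put $\hat h=0$. In case (iii), we put $\hat h=h_1$. It is then obtained from $h$ by an affine change of time, so $\int_T^t\hat h\le C\int_0^th$ for large $t$; also $\hat h'/\hat h\to0$.

Let $\uu$ be as in Lemma \ref{sub} for $t\ge T$, with
$$\ep(t)=\frac{\ep_0}2e^{-c^2(t-T)/16}+K'\big(t^{-2}+\hat h(t)\big),\qquad\zeta(T)=\frac{cT}2.$$
Given $K'\ge1$, the hypotheses of the lemma hold for large $T$, and $ct/2\le\zeta\le ct$. Consider a point where $\uu_r\le0$. The last term in \eqref{subineq} is nonpositive if $z\ge0$. If $z<0$, then $\ep\rho\le C$ gives $|z|\le C\ln t$, so this term is at most $Ct^{-2}\rho$. Replacing $\uu$ by $\uu-h_1$ adds to the left-hand side of \eqref{subineq} at most
$$f(\uu)-f(\uu-h_1)+f(a-h_1)=\int_0^{h_1}\big(f'(\uu-\sigma)-f'(a-\sigma)\big)d\sigma.$$
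By \eqref{decay}, $|\uu-a|\le C\min(1,e^{-3cz/4})$ at our point. In case (i), the added term is at most $C\min(h_1,|\uu-a|)\le Ch_1^{1/3}\rho\le Ct^{-2}\rho$. In case (iii), it is at most $Ch_1|\uu-a|\le C\hat h\rho$. These constants do not depend on $K'$ or on large $T$. We can thus fix $K'$ so that $\uu-h_1$ is a strict subsolution wherever $\uu_r\le0$.

We compare $\uu-h_1$ with $u$ for $r\ge0$ if $k=1$, and for $0\le r\le c^*t$ if $k\ge2$. Let $T$ be large. Near $r=0$ we have $\uu<0$. By \eqref{decay}, $\uu<a$ for large $r$ if $k=1$, and at $r=c^*t$ if $k\ge2$; there $u\ge a-h_1$. Since $\ep(T)\ge\ep_0/2$, there are $s<b$ and $z_1$, independent of $T$, such that $\uu(T,\cdot)<s$ everywhere and $\uu(T,r)<a$ for $r\ge cT/2+z_1$. Lemma \ref{speed} gives $u(T,cT/2+z_1)\ge s$. Together with \eqref{between}, this shows that $\uu-h_1<u$ at time $T$. There is no first contact, so the inequality holds for all $t\ge T$. In particular, $\xi(t)\ge\zeta(t)-1$ for large $t$.

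Finally, $Y=ct-\zeta$ satisfies $Y'\le n/(ct)+CY/t^2+K\ep$. Gronwall's lemma gives $Y\le C(\ln t+\int_T^t\ep)$, and inserting this bound in the inequality gives $Y\le\frac nc\ln t+C+C\int_T^t\ep$. Hence $d(t)\le C+C\int_T^t\hat h$. The proof of Theorem \ref{th2} is complete.\qed

\section{Proof of Corollary \ref{cor} and Proposition \ref{ex}}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{th1}(ii), $\gamma$ is a zero of $f$ with $\gamma\le M_{\phi_-}$ and $F(\gamma)\ge0$. Under \eqref{H}, this forces $\gamma=0$ or $\gamma=M_{\phi_-}$. In the first case, $u\to\phi_+$ uniformly by \eqref{unif}. In the second case, with or without \eqref{H}, we have $u<\gamma_*=\gamma$, and Theorems \ref{th1}(iii)--(iv) and \ref{th2}(i) apply.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
\emph{The nonlinearity.} Take a smooth $f$ on $[0,4]$ satisfying \eqref{hf}, with
$$f<0\hbox{ in }(0,\tfrac14)\cup(2,3),\quad f>0\hbox{ in }(\tfrac14,1)\cup(1,2)\cup(3,4],\quad F(1)>0,\quad f(s)=(s-1)^4\hbox{ near }1.$$
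The terrace below $1$ is a single front, of speed $c_1$. We choose $f$ in $[1,2]$ so that $f'<c_1^2/4$ there. By (T3), the terrace below $2$ then has $a_1=1$, $a_2=2$ and $c_2<c_1$.

We next extend $f$ so that it has a ground state with maximum above $4$. For $r_0>0$, minimizing the energy among radial functions with values in $[0,\frac14]$ gives a decreasing steady state $\phi$ in $\{r\ge r_0\}$ with $\phi(r_0)=\frac14$ and $\phi(+\infty)=0$. Since $\frac12\phi'^2+F(\phi)$ decreases to $0$, we have $|\phi'(r_0)|\ge p_0:=\sqrt{-2F(1/4)}$. Continue $\phi$ to $r<r_0$ by $(r\phi')'=-rf(\phi)$. If $r_0$ is small, then $-r\phi'\ge p_0r_0-Cr_0^2\ge p_0r_0/2$ as long as $\phi\le4$. So $\phi$ reaches $4$ at some $r_1>0$. Choose a smooth function $g>0$ on $[0,r_1]$ which is constant near $0$, joins $f(\phi)$ smoothly at $r_1$, and satisfies $\int_0^{r_1}rg\,dr=r_1|\phi'(r_1)|$. Extend $\phi$ to $B_{r_1}$ by $-\Delta\phi=g$, and define $f$ on $[4,\phi(0)]$ by $f(\phi)=g$. Finally, extend $f$ smoothly so that it stays positive up to a zero $M>\phi(0)$. Then $\phi\in\mathcal E$ and $M_\phi=M$. Also $F<F(M)$ in $[0,M)$, so the last front of the terrace below $M$ ends at $M$.

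\emph{A family of Cauchy problems.} Fix $\frac14<\theta<\theta'<1$ with $F(\theta')<0$. The proof of Lemma \ref{speed} applies to any radially nonincreasing solution. Hence there is a large $R$, with $\phi(R)<\theta$, such that $u(t,R)\ge\theta$ at some time implies $\liminf_{t\to+\infty}u\ge1$ locally uniformly, and $u(t,R)\ge4$ at some time implies $\liminf_{t\to+\infty}u\ge M$. Let $\chi$ be continuous, radially nonincreasing and compactly supported, with $0\le\chi\le1$ and $\chi(R)=1$. Fix $\beta_1>1$ with $\beta_1\phi(0)<M$. Consider the solutions with initial data
$$\max(\alpha\chi,\beta\phi),\qquad(\alpha,\beta)\in Q=[0,1]\times[0,\beta_1].$$
The solution of $\psi''+f(\psi)=0$ with $\psi(0)=\theta'$ and $\psi'(0)=0$ decreases to a minimum $\theta_0\in(0,\frac14)$. Continued by this constant and translated far away, it is a radial supersolution. So there is $R'$, independent of $(\alpha,\beta)$, such that
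\begin{equation}\label{barrier}
u(\cdot,R)\le\theta'\hbox{ in }[0,t]\quad\Longrightarrow\quad u(t,R')\le\theta_0.
\end{equation}

Let $A_0$, $A_1$, $B_0$, $B_1$ be the sets of parameters for which, at some time, $u(t,0)<\frac14$, $u(t,0)<3$, $u(t,R)>\theta$, $u(t,R)>4$, respectively. They are open in $Q$, with $A_0\subset A_1$, $B_1\subset B_0$ and $A_i\cap B_i=\emptyset$. By \cite[Section 1.4]{HN}, the solution issued from $\beta\phi$ tends to $0$ if $\beta<1$ and to $M$ if $\beta>1$. Hence the sides $\alpha=0$ and $\beta=\beta_1$ lie in $A_0\cup B_1$, except for the point $(0,1)$, which belongs to none of the four sets. The side $\beta=0$ lies in $A_1$, and the side $\alpha=1$ lies in $B_0$.

The closed set $Q\setminus(A_i\cup B_i)$ separates $(0,0)$ from $(1,\beta_1)$. Since $Q$ is unicoherent, one of its components $\Gamma_i$ already separates these corners, and therefore meets both boundary arcs joining them. Thus $\Gamma_0$ contains $(0,1)$ and meets $A_1$, while $\Gamma_1$ contains $(0,1)$ and meets $B_0$.

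\emph{The first solution.} As $\Gamma_0$ is connected, some sequence in $\Gamma_0\cap A_1$ converges to a point outside $A_1$. Let $u_j$ be the corresponding solutions, and let $t_j$ be the first time at which $u_j(t,0)=\frac52$. It exists because $f<0$ in $(2,3)$, and $t_j\to+\infty$ by continuous dependence. A subsequence of $u_j(t_j+\cdot,\cdot)$ converges to an entire solution $U$. We have $U(t,0)\ge\frac14$ and, by \eqref{barrier}, $U(t,R')\le\theta_0$ for all $t$. Since $f<0$ in $(0,\theta_0]$, $U$ satisfies \eqref{loc} by \cite[Remark 1.5]{HN}. In Theorem \ref{th1} we must have $\gamma=0$ and $\phi_+\in\mathcal E$. Moreover $\phi_-(0)\ge\frac52$, whereas $U(0,\cdot)\le\frac52$ gives $\phi_+(0)\le2$.

\emph{The second solution.} Likewise, some sequence in $\Gamma_1\cap B_0$ converges to a point outside $B_0$. Let $t_j\to+\infty$ now be the first time at which $u_j(t,R)=\theta'$, and let $U$ be a limit of $u_j(t_j+\cdot,\cdot)$. By \eqref{barrier}, $U(t,R')\le\theta_0$ for $t\le0$, so \eqref{loc} holds again. We have $U(0,R)=\theta'$, and $U(t,0)\ge3$ and $U(t,R)\le4$ for all $t$. Hence $\phi_+(0)\ge3$ and $\gamma\in\{1,2,3\}$. Theorem \ref{th1}(ii) excludes $\gamma=3$. If $\gamma=1$, then $r\phi_+'$ would be negative and decreasing for large $r$, so $\phi_+$ would be unbounded below. Thus $\gamma=2$ and $\phi_+$ is nonconstant. The estimate on $d_2$ follows from Theorem \ref{th2}(iii), since $h(t)\sim(3t)^{-1/3}$.
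\end{proof}

\begin{thebibliography}{99}
\bibitem{AHR} J. An, C. Henderson, L. Ryzhik, \emph{Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts}, arXiv:2208.02880.
\bibitem{A} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.
\bibitem{BJP} J. Busca, M. A. Jendoubi, P. Pol\'a\v cik, \emph{Convergence to equilibrium for semilinear parabolic problems in $\R^N$}, Comm. Partial Differential Equations 27 (2002), 1793--1814.
\bibitem{CM} X.-Y. Chen, H. Matano, \emph{Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations}, J. Differential Equations 78 (1989), 160--190.
\bibitem{CP} X.-Y. Chen, P. Pol\'a\v cik, \emph{Asymptotic periodicity of positive solutions of reaction diffusion equations on a ball}, J. Reine Angew. Math. 472 (1996), 17--51.
\bibitem{DM} Y. Du, H. Matano, \emph{Radial terrace solutions and propagation profile of multistable reaction-diffusion equations over $\R^N$}, arXiv:1711.00952.
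\bibitem{DP} Y. Du, P. Pol\'a\v cik, \emph{Locally uniform convergence to an equilibrium for nonlinear parabolic equations on $\R^N$}, Indiana Univ. Math. J. 64 (2015), 787--824.
\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, \emph{Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations}, Trans. Amer. Math. Soc. 366 (2014), 5541--5566.
\bibitem{FM} P. C. Fife, J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. 65 (1977), 335--361.
\bibitem{GR} T. Gallay, E. Risler, \emph{A variational proof of global stability for bistable travelling waves}, arXiv:math/0612684.
\bibitem{HN} F. Hamel, H. Ninomiya, \emph{Localized and expanding entire solutions of reaction-diffusion equations}, arXiv:2005.07420.
\bibitem{LN} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.
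\bibitem{M} H. Matano, \emph{Convergence of solutions of one-dimensional semilinear parabolic equations}, J. Math. Kyoto Univ. 18 (1978), 221--227.
\bibitem{P1} P. Pol\'a\v cik, \emph{Symmetry properties of positive solutions of parabolic equations on $\R^N$: II. Entire solutions}, Comm. Partial Differential Equations 31 (2006), 1615--1638.
\bibitem{P2} P. Pol\'a\v cik, \emph{Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\R$}, Mem. Amer. Math. Soc. 264 (2020).
\bibitem{P3} P. Pol\'a\v cik, \emph{Large-time behavior of bounded radial solutions of parabolic equations on $\R^N$: Part II---convergence for initial data with a linearly stable limit at infinity}, available on the author's web page.
\bibitem{Ri} E. Risler, \emph{Global behaviour of radially symmetric solutions stable at infinity for gradient systems}, arXiv preprint, 2017.
\bibitem{Ro} F. Rothe, \emph{Convergence to pushed fronts}, Rocky Mountain J. Math. 11 (1981), 617--633.
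\bibitem{U} K. Uchiyama, \emph{Asymptotic behavior of solutions of reaction-diffusion equations with varying drift coefficients}, Arch. Ration. Mech. Anal. 90 (1985), 291--311.
\end{thebibliography}
\end{document}
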